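\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=600pt,width=400pt,tmargin=117pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{supp}

\title[Stationary Navier-Stokes flows in dimension 6]
{A short proof of the existence of partially regular stationary Navier-Stokes flows in dimension 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem that the stationary Navier-Stokes equations in $\R^6$ have a partially regular weak solution for every solenoidal force $f\in L^q_{\loc}\cap L^{3/2}$, $q>3$. We show that the energy flux of Leray's approximations has no defect, whether or not they concentrate in $L^3$, so their limits are suitable weak solutions. Partial regularity then follows from one Riccati inequality in the radius. The argument also improves the two-dimensional Hausdorff measure of the singular set from finite to zero.
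\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
We study the stationary Navier-Stokes equations
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \divr u=0\qquad\text{in }\R^6.
\end{equation}
The partial regularity theory of Scheffer \cite{Sch} and of Caffarelli, Kohn and Nirenberg \cite{CKN} applies to suitable weak solutions, that is, weak solutions which satisfy a local energy inequality. Struwe \cite{Str88} developed its stationary counterpart in dimension $5$. In dimension $6$, Dong and Strain \cite{DS} proved that suitable weak solutions with $f\in L^6_{\loc}$ are regular off an $\mathcal H^2$-null set, and Li and Wang \cite{LW} extended this to $f\in L^q_{\loc}$, $q>3$.

These theorems take a suitable weak solution as given. In dimension $6$ the usual construction meets an obstacle: the energy flux is cubic in $u$, and the embedding $H^1\subset L^3$ is not compact even locally. Following his work on the nonstationary problem \cite{Wu4}, Wu \cite{Wu} attached two defect measures $\mu,\nu$ to the limit of Leray's approximations, and called $(u,p,\mu,\nu)$ a weak solution set. He derived weakened energy inequalities with $\nu$ on the right-hand side, and proved from them that the singular set has finite $\mathcal H^2$-measure. We prove his main theorem in the following stronger form.

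\begin{theorem}\label{main}
Let $f\in L^q_{\loc}(\R^6)\cap L^{3/2}(\R^6)$, $q>3$, be weakly solenoidal. Then \eqref{NS} has a weak solution set $(u,p,\mu,\nu)$. For every weak solution set, the pair $(u,p)\in\dot H^1(\R^6)\times L^{3/2}(\R^6)$ solves \eqref{NS} in the sense of distributions, and
\begin{equation}\label{identity}
2\int\phi\,\big(|\nabla u|^2dx+d\mu\big)
=\int\Big(|u|^2\Delta\phi+(|u|^2+2p)\,u\cdot\nabla\phi+2\phi\,f\cdot u\Big)dx
\end{equation}
for all $\phi\in C_c^\infty(\R^6)$. In particular, the local energy inequalities \eqref{LEI1} and \eqref{LEI2} hold. The singular set $S$ of $u$ satisfies $\mathcal H^2(S)=0$.
\end{theorem}

Weak solution sets and the singular set are defined as in \cite{Wu}; see Definitions \ref{def:set} and \ref{def:sing}. The inequalities \eqref{LEI1} and \eqref{LEI2} are those of \cite{Wu} with their numerical coefficients corrected. Remark \ref{rem:coeff} shows that a correction is necessary. Since $\mu\ge0$, the identity \eqref{identity} implies that $(u,p)$ is a suitable weak solution in the usual sense. To our knowledge, the existence of such solutions for this class of forces has not been proved before.

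For bounded forces, regular solutions can be constructed from the maximum principle for $\frac12|u|^2+p$. This was done by Struwe \cite{Str95} in $\R^5$, by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} in bounded six-dimensional domains, by Li and Yang \cite{LY} in $\R^n$ for $5\le n\le15$ and compactly supported forces, and by Wang and Yang \cite{WY} for $n\ge16$. Those results do not cover the forces in Theorem \ref{main}, and we do not use them.

\subsection{Comparison with earlier proofs}
The proof in \cite{Wu} truncates the approximations by a concentration-compactness trichotomy, and decomposes the pressure to bound the defect of the flux by $\nu$. It then carries both measures through two $\epsilon$-regularity theorems, one proved by induction on dyadic scales and one by a decay iteration. For suitable weak solutions, the proof in \cite{DS} uses a decay iteration, a bootstrap and elliptic theory, and the proof in \cite{LW} uses a dyadic induction with local pressures. We replace these steps by two observations.

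The first is that the defect of the flux vanishes, so there is no need to estimate it. By a lemma of Lions \cite{Lions}, this defect is a sum of vector-valued point masses. By the energy balance, its divergence is a measure plus the divergence of an integrable field. A dipole is not of this form. Defects that are divergences of point masses are familiar from the critical div-curl lemma of Briane, Casado-D\'iaz and Murat \cite{BCM}; the point here is that the energy balance excludes them.

The second is that, for $f=0$, the quantity $U(r)=r^{-2}\|u\|_{L^3(B_r)}$ obeys
\[
U(r)\le C\int_r^\infty U(s)^2\,ds,
\]
and that the force only adds a constant to the right-hand side. This Riccati inequality can be integrated explicitly, and it bounds $u$ pointwise. We obtain it from the test function $(r^2+|x|^2)^{-2}$ of Dong and Strain \cite{DS} and the standard splitting of the pressure into a near and a far part. It is a continuous form of the induction in \cite{CKN,LW,Wu}. It uses the whole-space formula for the pressure, so it does not replace the results of \cite{DS,LW} on general domains.

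Section \ref{sec:existence} constructs weak solution sets and proves \eqref{identity}. Section \ref{sec:regularity} proves partial regularity. Both sections rely only on textbook results.

\subsection{Notation}
Integrals and norms are over $\R^6$ unless indicated, and repeated indices are summed. We write $\dot H^1=\{v\in L^3:\nabla v\in L^2\}$. Test functions are dense in this space, and $\|v\|_3\le C\|\nabla v\|_2$. The Riesz transforms $R_j=\partial_j(-\Delta)^{-1/2}$ are bounded on $L^s$ for $1<s<\infty$, and off the support of $g$ we have $|R_iR_jg(x)|\le C\int|x-y|^{-6}|g(y)|\,dy$; see \cite[Chapters II and III]{Stein}. The letter $C$ denotes absolute constants.

\section{Existence of weak solution sets}\label{sec:existence}

In this section $f\in L^{3/2}$ is weakly solenoidal. Let $\{\chi_k\}$ be a sequence of standard mollifiers. Leray's regularization \cite{Leray} of \eqref{NS} is
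\begin{equation}\label{reg}
-\Delta u_k+(b_k\cdot\nabla)u_k+\nabla p_k=f,\qquad \divr u_k=0,\qquad b_k:=\chi_k*u_k .
\end{equation}
The first lemma is standard.

\begin{lemma}\label{lem:approx}
For every $k$, the system \eqref{reg} has a distributional solution $(u_k,p_k)\in\dot H^1\times L^{3/2}$. Every such solution satisfies $\|\nabla u_k\|_2\le C\|f\|_{3/2}$ and $p_k=R_iR_j(b_k^iu_k^j)$, and for all $\phi\in C_c^\infty$,
\begin{equation}\label{identityk}
2\int\phi|\nabla u_k|^2dx=\int\Big(|u_k|^2\Delta\phi+(|u_k|^2b_k+2p_ku_k)\cdot\nabla\phi+2\phi\,f\cdot u_k\Big)dx .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. Let $V$ be the space of divergence-free fields in $\dot H^1$. For $u\in V$, the field $b=\chi*u$ is divergence-free and lies in $L^3\cap L^6$. Hence $b\otimes u\in L^{3/2}\cap L^2$. Also $\int b^iu^j\partial_iu^j\,dx=0$, as one sees by approximating $u$ by test functions with $b$ fixed. Consider the equation
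\begin{equation}\label{weak}
\int(\partial_iu^j-b^iu^j)\,\partial_iv^j\,dx=\int f\cdot v\,dx .
\end{equation}
For $v=u$ its left-hand side is $\|\nabla u\|_2^2$. Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ with dense union in $V$. By Brouwer's theorem there is $w_N\in V_N$ that solves \eqref{weak} for all $v\in V_N$, and $\|\nabla w_N\|_2\le C\|f\|_{3/2}$. A subsequence converges to some $u$ weakly in $V$ and, by Rellich's theorem, strongly in $L^2_{\loc}$. The products $(\chi*w_N)\otimes w_N$ are bounded in $L^2$ and converge in $L^1_{\loc}$, so they converge weakly in $L^2$. Thus $u$ solves \eqref{weak} for all $v\in V$.

Put $p=R_iR_j(b^iu^j)$. For $v\in C_c^\infty$, insert its Helmholtz projection $v^j+R_jR_lv^l$ into \eqref{weak}. Since $u$ and $f$ are divergence-free, we get
\begin{equation}\label{weakp}
\int(\partial_iu^j-b^iu^j)\,\partial_iv^j\,dx-\int p\divr v\,dx=\int f\cdot v\,dx ,
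\end{equation}
which is \eqref{reg}.

Now let $(u,p)\in\dot H^1\times L^{3/2}$ be any solution. Taking the divergence shows that $p-R_iR_j(b^iu^j)\in L^{3/2}$ is harmonic, hence zero. So $p\in L^2$, and \eqref{weakp} extends to all $v\in\dot H^1$. The choice $v=u$ gives the bound on $\nabla u$. The choice $v=2\phi u$ gives \eqref{identityk} after integration by parts.
\end{proof}

\subsection{Concentration compactness}
Weak-$*$ convergence of measures is understood against $C_c(\R^6)$.

\begin{definition}\label{def:set}
A quadruple $(u,p,\mu,\nu)$ is a \emph{weak solution set} of \eqref{NS} if there are solutions $(u_k,p_k)$ of \eqref{reg} such that, along a subsequence, $u_k\rightharpoonup u$ in $\dot H^1$, $p_k\rightharpoonup p$ in $L^{3/2}$, and
\[
|\nabla(u_k-u)|^2dx\overset{*}{\rightharpoonup}\mu,\qquad |u_k-u|^3dx\overset{*}{\rightharpoonup}\nu .
\]
\end{definition}

In \cite[Definition 2.8]{Wu}, the two measures are formed from truncations of $u_k$. These agree with $u_k$ on any fixed ball for large $k$, so they give the same limits.

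By Lemma \ref{lem:approx}, the sequences $u_k$ and $p_k$ are bounded in $\dot H^1$ and $L^{3/2}$. Therefore weak solution sets exist, and $\mu$ and $\nu$ are finite. Fix one for the rest of the paper. By Rellich's theorem, $u_k$ and $b_k$ converge to $u$ in $L^2_{\loc}$. They are bounded in $L^3$, so
\begin{equation}\label{limits}
b_k\otimes u_k\rightharpoonup u\otimes u\quad\text{in }L^{3/2},\qquad p=R_iR_j(u^iu^j).
\end{equation}
Hence $(u,p)$ solves \eqref{NS} in the sense of distributions.

The next lemma is due to Lions \cite[Lemma I.1]{Lions}. We include its proof.

\begin{lemma}\label{lem:lions}
We have $\nu(E)\le C\mu(E)^{3/2}$ for all Borel sets $E$, and $\nu$ is concentrated on a countable set.
\end{lemma}

\begin{proof}
Apply Sobolev's inequality to $\zeta(u_k-u)$, where $\zeta\in C_c^\infty$. As $u_k\to u$ in $L^2_{\loc}$, we obtain $\|\zeta\|_{L^3(\nu)}\le C\|\zeta\|_{L^2(\mu)}$. The first claim follows from the regularity of the two measures.

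Let $A$ be the countable set of atoms of $\mu$, and let $\delta>0$. Each point outside $A$ lies in an open ball of $\mu$-measure less than $\delta$. So $\R^6\setminus A$ is a countable disjoint union of Borel sets $E_i$ with $\mu(E_i)<\delta$, and
\[
\nu(\R^6\setminus A)\le C\sum_i\mu(E_i)^{3/2}\le C\delta^{1/2}\mu(\R^6).
\]
Let $\delta\to0$.
\end{proof}

\subsection{Local energy estimates}

\begin{proposition}\label{prop:identity}
The identity \eqref{identity} holds for all $\phi\in C_c^\infty$.
\end{proposition}

\begin{proof}
The flux in \eqref{identityk} equals $T_ku_k$, where $T_k$ is the matrix field with entries $b_k^iu_k^j+2p_k\delta_{ij}$. By \eqref{limits}, $T_k\rightharpoonup u\otimes u+2pI$ in $L^{3/2}$. We write
\[
T_ku_k=T_ku+T_k(u_k-u).
\]
Since $u\in L^3$, the first term converges weakly in $L^1$ to $(|u|^2+2p)u$. The second is bounded in $L^1$, so along a subsequence it converges weakly-$*$ to a finite vector measure $J$. It remains to prove that $J=0$. Indeed, $|\nabla u_k|^2dx\overset{*}{\rightharpoonup}|\nabla u|^2dx+\mu$, and so the limit of \eqref{identityk} reads
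\begin{equation}\label{divJ}
\int\nabla\phi\cdot dJ=\int\phi\,d\sigma+\int W\cdot\nabla\phi\,dx ,
\end{equation}
where
\[
\sigma=2\mu+2(|\nabla u|^2-f\cdot u)\,dx,\qquad W=\nabla|u|^2-(|u|^2+2p)u .
\]
For $J=0$ this is \eqref{identity}. Note that $\sigma$ is a finite signed measure and $W\in L^1_{\loc}$.

For $\zeta\in C_c(\R^6;\R^6)$, H\"older's inequality gives
\[
\Big|\int\zeta\cdot dJ\Big|\le\sup_k\|T_k\|_{3/2}\,\Big(\int|\zeta|^3d\nu\Big)^{1/3}.
\]
Thus $|J|$ is absolutely continuous with respect to $\nu$. By Lemma \ref{lem:lions}, $J$ is concentrated on a countable set.

Fix $a\in\R^6$ and $\eta\in C_c^\infty$, and take $\phi(x)=r\,\eta((x-a)/r)$ in \eqref{divJ}. As $r\to0$, the function $\phi$ tends to $0$ uniformly. Its gradient stays bounded, equals $\nabla\eta(0)$ at $a$, and has support shrinking to $a$. By dominated convergence, \eqref{divJ} becomes $\nabla\eta(0)\cdot J(\{a\})=0$. Since $\eta$ and $a$ are arbitrary, $J$ has no atoms. Hence $J=0$.
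\end{proof}

\begin{corollary}\label{cor:LEI}
Let $\phi=\sum_{i=1}^n\phi_i$ with $\phi_i\in C_c^\infty$, let $\gamma_1,\dots,\gamma_n\in\R$, and let $\overline u_\phi$ be the mean of $u$ over $\supp\phi$. Then
\begin{multline}\label{LEI1}
2\int\phi\,\big(|\nabla u|^2dx+d\mu\big)\le\int\big(|u|^2|\Delta\phi|+2\phi\,f\cdot u\big)dx\\
+\sum_{i=1}^n\int|\nabla\phi_i|\Big(\tfrac53|u|^3dx+\tfrac43|p-\gamma_i|^{3/2}dx+2\,d\nu\Big)
\end{multline}
and
\begin{multline}\label{LEI2}
2\int\phi\,\big(|\nabla u|^2dx+d\mu\big)\le\int\big(|u|^2|\Delta\phi|+2\phi\,f\cdot u\big)dx\\
+\int(|u|^2+2p)\,u\cdot\nabla\phi\,dx+\int|\nabla\phi|\big(2|u-\overline u_\phi|^3dx+3\,d\nu\big).
\end{multline}
Both inequalities remain true if the terms containing $\nu$ or $\overline u_\phi$ are deleted.
\end{corollary}

\begin{proof}
The inequality \eqref{LEI2} is immediate from \eqref{identity}. For \eqref{LEI1}, use in addition $\int u\cdot\nabla\phi_i\,dx=0$ and $2|u||p-\gamma_i|\le\frac23|u|^3+\frac43|p-\gamma_i|^{3/2}$.
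\end{proof}

\begin{remark}\label{rem:coeff}
In \cite[Proposition 2.13]{Wu}, the force term and the term $p\,u\cdot\nabla\phi$ are printed without their factor $2$, and $\frac53$ and $\frac43$ are printed as $1$. These values play no role in partial regularity, but the printed inequalities cannot hold literally. To see this, take $\phi(x)=\eta(x/R)$, where $\eta\in C_c^\infty$, $\eta\ge0$ and $\eta=1$ on $B_1$, and let $R\to\infty$. All terms with derivatives of $\phi$ tend to zero, so \eqref{identity} gives
\[
\|\nabla u\|_2^2+\mu(\R^6)=\int f\cdot u\,dx .
\]
Either printed inequality (with $n=1$, $\gamma_1=0$) would bound twice the left-hand side by the right-hand side. This forces $u=0$, hence $p=0$ and $f=0$.
\end{remark}

\section{Partial regularity theory}\label{sec:regularity}

From now on we also assume $f\in L^q_{\loc}$ with $q>3$. The defect measures are no longer needed. We use only the formula $p=R_iR_j(u^iu^j)$ and the following consequence of \eqref{identity}: for $0\le\phi\in C_c^\infty$,
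\begin{equation}\label{suitable}
\int\big(2\phi|\nabla u|^2-|u|^2\Delta\phi\big)dx\le\int\Big((|u|^3+2|p||u|)|\nabla\phi|+2\phi|f||u|\Big)dx .
\end{equation}

\begin{definition}\label{def:sing}
A point is \emph{regular} if $u$ is essentially bounded in some neighborhood of it. The \emph{singular set} $S$ is the complement of the set of regular points.
\end{definition}

\subsection{Scaling invariance}
For $x\in\R^6$ and $r>0$, set
\begin{gather*}
U(x,r):=r^{-2}\|u\|_{L^3(B_r(x))},\\
P(x,r):=r^{-4}\|p\|_{L^{3/2}(B_r(x))},\qquad F(x,r):=r^{-3}\|f\|_{L^{3/2}(B_r(x))}.
\end{gather*}
The quantities $rU$, $r^2P$ and $r^2F$ are invariant under the scaling $\lambda u(\lambda x)$, $\lambda^2p(\lambda x)$, $\lambda^3f(\lambda x)$ of \eqref{NS}. By Lebesgue's differentiation theorem, $U(x,r)\to|B_1|^{1/3}|u(x)|$ as $r\to0$ for almost every $x$.

When the center is fixed, we take it to be the origin and omit it. For $g\ge0$ and $\alpha>0$, Fubini's theorem gives
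\begin{equation}\label{layer}
\int\frac{g(y)}{\max(r,|y|)^{\alpha}}\,dy=\alpha\int_r^\infty s^{-\alpha-1}\int_{B_s}g\,dy\,ds .
\end{equation}

\subsection{Partial regularity results}
We begin with the pressure.

\begin{lemma}\label{lem:pressure}
For every center and every $r>0$,
\[
\int_r^\infty P(s)\,ds\le C\int_r^\infty U(s)^2\,ds .
\]
\end{lemma}

\begin{proof}
Fix $s>0$ and write $p=p_1+p_2$ with $p_1=R_iR_j(\mathbf 1_{B_{2s}}u^iu^j)$. Since $U(t)\ge\frac14U(2s)$ for $2s\le t\le4s$,
\[
s^{-4}\|p_1\|_{3/2}\le CU(2s)^2\le C\int_{2s}^{4s}U(t)^2\,\frac{dt}t .
\]
On $B_s$, the kernel bound, \eqref{layer} and H\"older's inequality give
\[
|p_2|\le C\int_{|y|\ge2s}\frac{|u|^2}{|y|^6}\,dy\le C\int_{2s}^\infty t^{-7}\int_{B_t}|u|^2dy\,dt\le C\int_{2s}^\infty U(t)^2\,\frac{dt}t .
\]
Hence $P(s)\le C\int_s^\infty U(t)^2\,dt/t$. Integrate over $s>r$ and exchange the order of integration.
\end{proof}

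\begin{lemma}\label{lem:riccati}
There is an absolute constant $C_0>0$ such that, for every center and every $r>0$,
\[
U(r)\le C_0\int_r^\infty\big(U(s)^2+F(s)\big)ds .
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=(r^2+|y|^2)^{-2}$ and $\rho(y)=\max(r,|y|)$. Then
\[
\psi\le\rho^{-4},\qquad|\nabla\psi|\le4\rho^{-5},\qquad-\Delta\psi=24r^2(r^2+|y|^2)^{-4}>0 .
\]
We may take $\phi=\psi$ in \eqref{suitable}: multiply $\psi$ by a cut-off $\eta(y/R)$ and let $R\to\infty$, using dominated convergence and $|u|^3,|p||u|,|f||u|,|\nabla u|^2\in L^1$.

On $B_r$ we have $\psi\ge\frac14r^{-4}$ and $-\Delta\psi\ge r^{-6}$. We apply, in this order, Sobolev's inequality on $B_r$, \eqref{suitable}, and \eqref{layer} with H\"older's inequality:
\begin{align*}
U(r)^2&\le C\int_{B_r}\big(r^{-4}|\nabla u|^2+r^{-6}|u|^2\big)dy\\
&\le C\int\Big(\frac{|u|^3+|p||u|}{\rho^5}+\frac{|f||u|}{\rho^4}\Big)dy
\le C\int_r^\infty U\,(U^2+P+F)\,ds .
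\end{align*}
Let $M=\sup_{t\ge r}U(t)$, which is at most $r^{-2}\|u\|_3$. The last estimate at each radius $t\ge r$, together with Lemma \ref{lem:pressure}, gives $M^2\le C_0M\int_r^\infty(U^2+F)\,ds$. Since $U(r)\le M<\infty$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:eps}
If $\limsup_{r\to0}rU(x_0,r)\le1/(2C_0)$, then $x_0$ is a regular point.
\end{proposition}

\begin{proof}
Let $x\in B_1(x_0)$. We have $F(x,s)\le Cs^{1-6/q}\|f\|_{L^q(B_2(x_0))}$ for $s\le1$, and $F(x,s)\le s^{-3}\|f\|_{3/2}$ for all $s$. Since $q>3$, there is $K>0$ such that $\int_0^\infty F(x,s)\,ds\le K$ for all these $x$. Define
\[
z(x,r):=K+\int_r^\infty U(x,s)^2\,ds .
\]
This function is $C^1$ in $r$. It is continuous in $x$, because $U(x,s)\le s^{-2}\|u\|_3$. Lemma \ref{lem:riccati} gives $U\le C_0z$, and therefore
\begin{equation}\label{ode}
\partial_r\Big(\frac1z\Big)=\frac{U^2}{z^2}\le C_0^2 .
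\end{equation}

The hypothesis implies $\limsup_{r\to0}rz(x_0,r)\le1/(4C_0^2)$. So we can fix $r>0$ such that $1/z(x,r)>2C_0^2r$ for $x=x_0$, and then for all $x$ in a neighborhood of $x_0$. For these $x$ and $0<t<r$, integrating \eqref{ode} from $t$ to $r$ gives $1/z(x,t)>C_0^2r$. Thus
\[
U(x,t)\le C_0z(x,t)<\frac1{C_0r}.
\]
Letting $t\to0$, we find that $u$ is essentially bounded in this neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Section \ref{sec:existence} gives the existence of a weak solution set, the equations, the identity \eqref{identity} and the local energy inequalities. It remains to estimate $S$.

If $g\in L^1_{\loc}(\R^n)$ and $0\le s<n$, then $r^{-s}\int_{B_r(x)}|g|\,dy\to0$ as $r\to0$ for $\mathcal H^s$-almost every $x$ \cite[Section 2.4.3]{EG}. We take $g=|\nabla u|^2$ and $s=2$. It then suffices to show that $x_0$ is regular whenever $r^{-1}\|\nabla u\|_{L^2(B_r(x_0))}\to0$.

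Center all balls at such a point, and let $\overline u_r$ be the mean of $u$ over $B_r$. By the Sobolev-Poincar\'e inequality,
\[
\|u\|_{L^3(B_{r/2})}\le\|u-\overline u_r\|_{L^3(B_r)}+|B_{r/2}|^{1/3}|\overline u_r|\le C\|\nabla u\|_{L^2(B_r)}+\tfrac14\|u\|_{L^3(B_r)} .
\]
For $G(r)=rU(x_0,r)$ this says
\[
G(r/2)\le\tfrac12G(r)+Cr^{-1}\|\nabla u\|_{L^2(B_r)} .
\]
Given $\delta>0$, choose $r_0$ such that the last term is at most $\delta$ for $r\le r_0$. Then $G(2^{-j}r)\le2^{-j}G(r)+2\delta$ for all $j$ and all $r\in[r_0/2,r_0]$, and $G$ is bounded on this interval. Hence $G(r)\to0$ as $r\to0$, and $x_0$ is regular by Proposition \ref{prop:eps}.
\end{proof}

\begin{remark}
We also recover the fact, observed in \cite{Wu} under a smallness condition, that $\mu$ and $\nu$ vanish near regular points. Near such a point $u$ is bounded, so $p\in L^2$ there by the splitting in Lemma \ref{lem:pressure}. Hence \eqref{NS} can be tested with $\phi u$ for $\phi$ supported nearby, which gives \eqref{identity} without $\mu$. So $\mu=0$ near that point, and $\nu=0$ there by Lemma \ref{lem:lions}.
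\end{remark}

\end{document}
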